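\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\ex}{\mathfrak e}
\newcommand{\nn}{\mathbf n}
\newcommand{\II}{\mathrm{II}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Total curvature of surfaces bounded by Jordan curves]
{Total curvature of surfaces in hyperbolic space bounded by arbitrary Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

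\begin{abstract}
We remove every regularity assumption at infinity from Solanes' Gauss--Bonnet formula for complete surfaces in hyperbolic $3$-space. The formula holds, as an identity of extended real numbers, for all surfaces of finite type that extend continuously to Jordan curves at infinity. The measure of non-trivial geodesics can be finite only if these curves are of Weil--Petersson class.
\end{abstract}
\maketitle

\section{Introduction and main results}
The subject of this paper is the integral of the extrinsic curvature $K$ over a complete surface in $\HH^3$. The intrinsic curvature is $K-1$, so a compact surface $S$ of area $A(S)$ satisfies
\begin{equation}\label{compact}
\int_SK\,dS=2\pi\chi(S)+A(S)-\int_{\partial S}k_g .
\end{equation}
Solanes \cite{solanes} found the counterpart of \eqref{compact} for a complete surface with ideal boundary curves $C_1,\dots,C_n$. The area is replaced by the \emph{measure of non-trivial geodesics}
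\[
\NN(S)=\frac1\pi\int_{\mathcal L}\Big(\#(\ell\cap S)-\sum_{i=1}^n\lambda^2(\ell,C_i)\Big)d\ell .
\]
Here $d\ell$ is the invariant measure on the space $\mathcal L$ of geodesics, normalized by Crofton's formula $\pi A(S)=\int\#(\ell\cap S)d\ell$, and intersections are counted with multiplicity. The number $\lambda^2(\ell,C)$ is $1$ when $C$ separates the endpoints of $\ell$, and $0$ otherwise. His formula is
\begin{equation}\label{old}
\int_SK\,dS=2\pi(\chi(S)-n)+\NN(S)-\frac1\pi\sum_{i}\int_{C_i\times C_i}\theta\sin\theta\,\frac{dx\,dy}{|x-y|^2},
\end{equation}
where $\theta$ is the angle between the two circles through $x,y$ that are tangent to $C_i$ at $x$ and at $y$. It requires \emph{cone-like ends}: in the half-space model, $S$ must be a $\mathcal C^2$ immersion up to the ideal boundary, and must meet it orthogonally. O'Hara and Solanes \cite{os} interpreted the last term as a renormalized energy, and extended the formula to surfaces with such ends in $\HH^4$. The related Gauss--Bonnet formulas for the renormalized area in \cite{am,pampano} also concern surfaces that are regular up to the boundary.

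Rough boundaries have been treated for minimal surfaces. Bishop \cite{bishop} proved that a Jordan curve bounds a minimal surface of finite type and finite total curvature exactly when it is a Weil--Petersson curve, and he extended the formula of \cite{am} to these surfaces. Recently Martino \cite[\S6.1]{martino} expressed the O'Hara--Solanes energy through the Grunsky operator, and extended it to Weil--Petersson curves.

We consider surfaces that satisfy no equation, under a purely topological condition at infinity.

\begin{definition}\label{ends}
A $\mathcal C^2$ immersion $f\colon S\looparrowright\HH^3$ of a connected surface has \emph{Jordan ends} $C_1,\dots,C_n$ if
\begin{enumerate}
\item[i)] $S$ is the interior of a compact surface $\overline S$, and $f$ has a continuous extension $\overline S\to\HH^3\cup\partial_\infty\HH^3$;
\item[ii)] this extension maps the $n$ components of $\partial\overline S$ homeomorphically onto curves $C_1,\dots,C_n\subset\partial_\infty\HH^3$.
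\end{enumerate}
\end{definition}

The curves may meet one another, and they may be non-rectifiable or have positive area. We use the half-space model $\{(z,t)\in\mathbb C\times(0,\infty)\}$, with all $C_i\subset\mathbb C$. Given a Jordan curve $C$, let $\varphi$ be a conformal map of the unit disc onto its interior $\Omega$, and put
\[
\log\frac{\varphi(z)-\varphi(w)}{z-w}=\sum_{j,k\ge0}c_{jk}z^jw^k,\qquad
\GG(C)=\sum_{j,k\ge1}jk\,|c_{jk}|^2\in[0,\infty].
\]
This M\"obius invariant of $C$ is the squared Hilbert--Schmidt norm of the Grunsky operator. It is finite precisely for Weil--Petersson curves, which need not be $\mathcal C^1$. We write $K^\pm=\max(\pm K,0)$.

\begin{theorem}\label{main}
Every surface $S\looparrowright\HH^3$ with Jordan ends $C_1,\dots,C_n$ satisfies
\begin{equation}\label{eqmain}
\int_SK^+dS+4\pi\sum_{i=1}^n\GG(C_i)=\int_SK^-dS+2\pi(\chi(S)-n)+\NN(S)
\end{equation}
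in $(-\infty,+\infty]$. Moreover, if $\NN(S)<\infty$, then every $C_i$ is a Weil--Petersson curve.
\end{theorem}

\begin{remark}
No convergence is assumed: the finiteness of either side of \eqref{eqmain} implies that of the other. For cone-like ends \eqref{eqmain} reduces to \eqref{old}, in which the double integral over $C_i\times C_i$ equals $4\pi^2\GG(C_i)$. This identification of the ideal term is due to Martino \cite{martino}, in view of \cite{os}. What is new here is that the formula holds for all surfaces with Jordan ends, together with the finiteness statements.
\end{remark}

The proof runs as follows. By Crofton's formula, $\NN$ measures how far the surface is from being calibrated by the gradient of a harmonic measure. When $\NN$ is finite, Stokes' theorem relates it to the asymptotic difference between area and perimeter, and parallel curves relate this difference to the total curvature. The main difficulty is to bound $\NN$ when only $K^+$ is known to be integrable, because continuity gives no control on the length of curves near infinity. For this we deform the surface until it has a prescribed smooth boundary, while keeping its positive curvature bounded.

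\subsection{Two consequences}
The first one is a lower bound of Cohn-Vossen type. It applies for instance to all surfaces with $K\le0$.

\begin{coro}
Let $S$ have a single Jordan end $C$, of Weil--Petersson class. If $K^+$ is integrable, then so is $K$, and
\[
\int_SK\,dS\ge2\pi(\chi(S)-1)-4\pi\GG(C).
\]
Equality holds only for totally geodesic planes.
\end{coro}
\begin{proof}
A geodesic linked with $C$ meets $S$, so the integrand of $\NN(S)$ is non-negative. If the second fundamental form is non-zero somewhere, then an open set of geodesics meets $S$ at least twice, and $\NN(S)>0$.
\end{proof}

\begin{coro}
A Jordan curve is of Weil--Petersson class if and only if it is the Jordan end of a surface with $\NN(S)<\infty$.
\end{coro}
\begin{proof}
One implication is in Theorem \ref{main}. For the other, close the annulus $\Sigma$ of Subsection \ref{asym} with a compact disc, and use \eqref{omega}, Lemma \ref{est} and Proposition \ref{crofton}.
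\end{proof}

\subsection{A pleated plane}
The injectivity in Definition \ref{ends} cannot be omitted, even for embedded discs of finite total curvature bounded by a round circle. Let $a(s)+ib(s)$ be a smooth embedded regular curve, equal to $s$ for large $|s|$, such that $a'$ has exactly two zeros, both simple. Put
\[
f(s,t)=(a(s)+it^2b(s),\,t),\qquad 0<t\le1 .
\]
Continue the horizontal sections by a compactly supported isotopy, so that they are the real axis for $t\ge2$. We get a properly embedded disc. It extends continuously, but not injectively, to its ideal boundary $\RR\cup\{\infty\}$.

If $\mathrm I,\II$ are the euclidean fundamental forms, and $\nu_3$ is the vertical component of the euclidean unit normal, then
\[
K\,dS=\det(\II+\nu_3\mathrm I/t)\,(\det\mathrm I)^{-1/2}ds\,dt .
\]
Here $\nu_3=O(t)$, so $|K|dS=O((|a'|+t^2)^{-1})ds\,dt$, and $K=0$ for large $|s|$. Hence $K$ is integrable, and $\GG=0$. But over an interval of the real axis the surface has three sheets, within euclidean distance $O(t^2)$ of the vertical plane. The geodesics that cross all three have infinite measure, so $\NN(S)=\infty$.

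\section{The space of geodesics}
Metric notions are hyperbolic, except for norms and scalar products in $\mathbb C$ or where otherwise stated. We denote the metric by $g$, and length by $L$.

An \emph{end} is a closed annular neighbourhood $E\subset S$ of one component of $\partial\overline S$, bounded by a regular curve $\partial E$. Let $C=\partial\Omega$ be its ideal curve. We orient $E$ so that it induces the counterclockwise orientation on $C$, and we orient $\partial E$ to be homologous to $C$. The unit normal $\nu$ is fixed by $\iota_\nu\vol=dS$, where $\vol=t^{-3}dz_2\wedge dz_1\wedge dt$. We put $\NN(E)=\frac1\pi\int(\#(\ell\cap E)-\lambda^2(\ell,C))d\ell$.

For $p=(z,t)$, let $\Omega_p$ be the set of unit vectors at $p$ whose geodesic rays end in $\Omega$. The function
\[
u(p)=\frac{|\Omega_p|}{2\pi}-1=\frac2\pi\int_\Omega\frac{t^2\,dx_1dx_2}{(t^2+|x-z|^2)^2}-1
\]
is harmonic, and $\nabla u=\frac1\pi\int_{\Omega_p}v\,dv$. Hence $\Theta=\iota_{\nabla u}\vol$ is closed. For a unit vector $\nu$ at $p$, with hemisphere $H_\nu=\{\langle v,\nu\rangle>0\}$, define
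\begin{equation}\label{excess}
\ex(\nu)=1-\langle\nabla u,\nu\rangle=\frac1\pi\int_{\Omega_p\triangle H_\nu}|\langle v,\nu\rangle|\,dv .
\end{equation}
For a given measure of $\Omega_p$, the norm $|\nabla u|$ is largest for a spherical cap, where it equals $1-u^2$. Thus
\begin{equation}\label{basic}
u^2\le\ex(\nu),\qquad 2\ex(\nu)=(1-|\nabla u|^2)+|\nu-\nabla u|^2\ge|\nu-\nabla u|^2 .
\end{equation}
Set $\mu(E)=\int_E\ex(\nu)dS=\int_E(dS-\Theta)\in[0,\infty]$.

\begin{proposition}\label{crofton}
Let $R$ be a compact singular disc with boundary $\partial E$. Then $\NN(E)\ge\frac12\mu(E)-A(R)$. If $C$ has zero area, then
\[
\NN(E)=\mu(E)-\int_R\Theta .
\]
\end{proposition}
\begin{proof}
Orient $\ell$ from $\ell_-$ to $\ell_+$. Put $\lambda'=1_\Omega(\ell_+)-1_\Omega(\ell_-)$, and let $\sgn x$ be the sign of an intersection point $x$. The geodesics through an element $dS$, with direction $\pm v$, have density $|\langle v,\nu\rangle|dv\,dS$. So every $\mathcal C^1$ map $P$ of an oriented surface $D$, with area element $dA_P$, satisfies
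\begin{equation}\label{signed}
\int_D(dA_P-P^*\Theta)=\frac1\pi\int_{\mathcal L}\sum_{x\in P^{-1}\ell}(1-\lambda'\sgn x)\,d\ell .
\end{equation}
All the summands lie in $[0,2]$. For a generic $\ell$ with no endpoint on $C$, the intersection number with $E+R$ is $\lambda'$. Then
\[
\#(\ell\cap E)-\lambda^2=\sum_{\ell\cap E}(1-\lambda'\sgn x)-\sum_{\ell\cap R}\lambda'\sgn x .
\]
If $\ell$ has an endpoint on $C$, the left side is $\#(\ell\cap E)$, which is at least half of the first sum. Integration gives both claims.
\end{proof}

In particular $\NN(E)$ and $\NN(S)$ are well defined in $(-\infty,\infty]$.

When $C$ is rectifiable, Green's formula shows that $\Theta=d\beta$, where
\begin{equation}\label{beta}
\beta=\frac1\pi\int_{x\in C}\frac{\langle dx,dz\rangle}{t^2+|x-z|^2}.
\end{equation}
It also shows that, if $|\tau|=1$ and $\nn$ is the horizontal unit vector in the direction $i\tau$, then
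\begin{equation}\label{contour}
\langle\nabla u,\nn\rangle=\frac2\pi\int_{x\in C}\frac{t^3\langle dx,\tau\rangle}{(t^2+|x-z|^2)^2}.
\end{equation}

\section{Convergence results}
We shall use the equivalence of the following properties of a Jordan curve $C$. Any of them defines the Weil--Petersson class.
\begin{enumerate}
\item[(W1)] $\GG(C)<\infty$.
\item[(W2)] $\log\varphi'$ has finite Dirichlet integral, so that its boundary values are in $H^{1/2}$.
\item[(W3)] $C$ is chord-arc, and its arc-length parametrization $\gamma$ has $\gamma'\in H^{1/2}$.
\item[(W4)] $C$ is the ideal boundary of a complete minimal surface in $\HH^3$ with finite Euler characteristic and $\int|\II|^2<\infty$.
\end{enumerate}
For (W1)$\Leftrightarrow$(W2) see \cite[Ch.~2]{tt} and \cite{shen}. These references deal with quasicircles. This is no restriction, since a compact Grunsky operator of a Jordan domain has norm less than $1$ (cf.\ \cite[\S9.4]{pommerenke}). The equivalence with (W3) and (W4) is due to Bishop \cite{bishop}.

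This section is devoted to the next two propositions.

\begin{proposition}\label{A}
If $\mu(E)<\infty$, then $C$ is a Weil--Petersson curve.
\end{proposition}

\begin{proposition}\label{B}
If $E$ is smooth, $\int_EK^+dS<\infty$, and $C$ is a Weil--Petersson curve, then $\mu(E)<\infty$.
\end{proposition}

We write $X\lesssim Y$ for $X=O(Y)$.

\begin{proof}[Proof of Proposition \ref{A}]
The locally finite cycle $E+R$ has a winding number $m\in BV_{\rm loc}(\HH^3,\mathbb Z)$. It equals $1$ near $\Omega$, and $0$ near the exterior $\Omega^*$ of $C$. Put $\mu(m)=\int(|Dm|-\langle\nabla u,Dm\rangle)$. The integrand is non-negative and subadditive, so $\mu(m)\le\mu(E)+2A(R)$. By the coarea formula, $W=\{m\ge1\}$ has $\mu(1_W)<\infty$.

Replace $W$ inside a large ball by a set of least perimeter. This does not increase $\mu$, because $\nabla u$ has no divergence. A half-space that is contained in $W$, or disjoint from it, remains so. As the ball grows, a subsequence converges to a locally perimeter minimizing set, which has finite $\mu$ by lower semicontinuity. Its boundary $M$ is a smooth properly embedded minimal surface with bounded second fundamental form \cite{simon,schoen}. It separates $\Omega$ from $\Omega^*$, its ideal boundary lies in $C$, and $\int_M\ex(\nu)<\infty$.

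Let $B\subset M$ be the intrinsic disc of a small fixed radius about $x\in M$. Let $x'$ minimize $\ex$ on $\overline B$, and let $d$ be the signed distance to the geodesic plane tangent at $x'$. By \eqref{excess}, $|\Omega_{x'}\triangle H_\nu|^2\lesssim\ex(x')$. The function $u$ associated with $H_\nu$ is $\tanh d$, so $|u-\tanh d|^2\lesssim\ex(x')$ on $B$. With \eqref{basic}, this shows that $\psi=\sinh d$ satisfies $\psi^2\lesssim\ex$ on $B$. Now
\[
\nabla^2_M\psi=\psi g+(\partial_\nu\psi)\II,\qquad\Delta_M\psi=2\psi,\qquad\partial_\nu\psi\ge\tfrac12\quad\text{on }B .
\]
Interior elliptic estimates give $|\II(x)|^2\lesssim\int_B\psi^2\lesssim\int_B\ex$. Hence $\int_M|\II|^2<\infty$, and $\II\to0$ at infinity.

A generic geodesic from $\Omega^*$ to $\Omega$ crosses some component $M_0$ an odd number of times. The ideal boundary of $M_0$ must then separate $\Omega$ from $\Omega^*$, so it is all of $C$. Outside a compact set, the hyperbolic cosine of the distance to a point is strictly convex on $M_0$, and can only have non-degenerate minima as critical points. As $M_0$ is connected and proper, it has finite topological type. Thus (W4) holds.
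\end{proof}

\subsection{Asymptotic estimates}\label{asym}
From now on $C$ is a Weil--Petersson curve, with arc-length parametrization $\gamma\colon\RR/L_0\mathbb Z\to\mathbb C$. Let $\gamma_t$ be its convolution at scale $t$ with a smooth even probability density supported in $[-1,1]$. Let $\Gamma_t$ be the curve $(\gamma_t,t)\subset\HH^3$, and put
\[
\omega(s,t)^2=t^2+\int_\RR|\gamma'(s+tx)-\gamma_t'(s)|^2\frac{dx}{(1+|x|)^3}.
\]
By (W3), $\int_0^\infty\|\gamma'(\cdot+tx)-\gamma'\|_{L^2}^2\,t^{-2}dt$ is a finite multiple of $|x|$. Hence
\begin{equation}\label{omega}
\int_0^1\!\!\int_0^{L_0}\omega^2\,\frac{ds\,dt}{t^2}<\infty .
\end{equation}
The function $\omega$ changes by a bounded factor when $s$ changes by $O(t)$ and $t$ by a bounded factor. So \eqref{omega} implies
\begin{equation}\label{small}
\sup_s\omega(s,t)\to0,\qquad\frac1t\int_0^{L_0}\omega^2ds\to0\qquad(t\to0).
\end{equation}
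Differentiating the convolution, and using $|\gamma'|=1$, we get
\begin{equation}\label{moll}
\frac{|\gamma-\gamma_t|}t+|\partial_t\gamma_t|+t|\gamma_t''|+t|\partial_t\gamma_t'|\lesssim\omega,\qquad0\le1-|\gamma_t'|^2\lesssim\omega^2 .
\end{equation}

For small $t$ we introduce coordinates $(s,y,t)$ by
\[
z=\gamma_t(s)+iy\gamma_t'(s),\qquad|y|<4t .
\]
They are injective. Indeed, by the chord-arc condition two preimages of a point have $|s-s'|\lesssim t$, and at that scale $(s,y)\mapsto z$ is $\mathcal C^1$-close to a rigid motion. Projection to the nearest point of $\gamma_t$ shows that, for small $t$, the region $U=\{|y|<3t\}$ contains all $(z,t)$ with $\operatorname{dist}(z,C)\le2t$.

The chord-arc condition also shows that $s$ is Lipschitz for the euclidean distance. We extend $s|_U$ to a Lipschitz map from a euclidean neighbourhood of $C$ to $\RR/L_0\mathbb Z$, smooth for $t>0$. In this neighbourhood we put
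\[
\eta=\frac{ds}t,\qquad\varepsilon=\omega+\frac{|y|}t\ \text{ in }U,\qquad\varepsilon=1\ \text{ outside }U .
\]
The forms $\eta$ and $d\eta$ are bounded, and so is $\beta$, by the chord-arc condition. In $U$, let $\tau=\gamma_t'/|\gamma_t'|$, and let $\nn$ be the unit vector in the direction $i\tau$. The annulus $\Sigma=\{y=0\}$ has unit normal $\nn+O(\omega)$.

\begin{lemma}\label{est}
For small $t$ we have $\varepsilon^2\lesssim u^2+\omega^2$. In $U$ we have
\[
|\eta|=1+O(\varepsilon^2),\qquad d\eta=(1+O(\varepsilon^2))\,\iota_\nn\vol,\qquad\ex(\nn)\lesssim\varepsilon^2 .
\]
\end{lemma}
\begin{proof}
Regard $s$ as a function of $(z,t)$. By \eqref{moll}, its euclidean gradient in $z$ is $(1+O(\varepsilon^2))\tau$, and $\partial_ts=O(\omega)$. This proves the claims on $\eta$.

For $|a|\le L_0/2$ put $v=\gamma(s+a)-z$ and
\[
m(a)=\int_{|b|\le t+|a|}|\gamma'(s+b)-\tau|^2db\lesssim t+|a| .
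\]
Since $\langle\gamma',\tau\rangle=1-\frac12|\gamma'-\tau|^2$, we have $\langle v,\tau\rangle=a+O(m)$. By Cauchy--Schwarz, $\langle v,i\tau\rangle^2\lesssim(t+|a|)m+y^2$. Hence
\[
|v|^2=a^2+O((t+|a|)m+y^2).
\]
Moreover $t^2+|v|^2$ is comparable to $t^2+a^2$, by the chord-arc condition. We compare \eqref{contour} with $\frac2\pi\int_\RR t^3(t^2+a^2)^{-2}da=1$ and obtain
\[
\ex(\nn)\lesssim t^3+t^3\!\int\Big(\frac{|\gamma'(s+a)-\tau|^2}{(t+|a|)^4}+\frac{m(a)}{(t+|a|)^5}+\frac{y^2}{(t+|a|)^6}\Big)da\lesssim\varepsilon^2 .
\]

In particular $|u|\lesssim\omega$ on $\Sigma$, by \eqref{basic}. Formula \eqref{contour} also gives $\langle\nabla u,\nn\rangle\ge c-O(\omega^2)$ throughout $U$, for some $c>0$. Integrating in $y$ we get $|y|/t\lesssim|u|+\omega$. Outside $U$, the disc of radius $2t$ about $z$ misses $C$, so $|u|\ge3/5$.
\end{proof}

\subsection{The ideal defect}
The next lemma is a variant of computations in \cite{os} and \cite{martino}. We prove it because we need this particular regularization for rough curves.

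\begin{lemma}\label{defect}
$\displaystyle\lim_{t\to0}\Big(\frac{L_0}t-\int_{\Gamma_t}\beta\Big)=2\pi+4\pi\GG(C)$.
\end{lemma}
\begin{proof}
Along the horizontal segment from $(\gamma_t(s),t)$ to $(\gamma(s),t)$ we have $\varepsilon\lesssim\omega$. So the vertical component of $\nabla u$ is $O(\omega)$ there, by Lemma \ref{est} and \eqref{basic}. The integral of $\Theta$ over the strip formed by these segments is $O(t^{-1}\int\omega^2ds)$. By \eqref{small}, we may replace $\Gamma_t$ by $C\times\{t\}$.

Write $\gamma(a)-\gamma(b)=re^{i\vartheta}$, with $\vartheta$ taken modulo $\pi$, and put $p=\langle\gamma'(a),\gamma'(b)\rangle=-r_ar_b-r^2\vartheta_a\vartheta_b$. Then
\[
\tfrac12\partial_a\partial_b\log(t^2+r^2)=\frac p{t^2+r^2}-\frac{2t^2p}{(t^2+r^2)^2}+\frac{2r^4\vartheta_a\vartheta_b}{(t^2+r^2)^2}.
\]
The left side has integral zero. By \eqref{beta} and \eqref{contour},
\[
\frac{L_0}t-\int_{C\times\{t\}}\beta=\frac1t\int_0^{L_0}\ex(\nn_a)\,da+\frac2\pi\iint\frac{r^4\vartheta_a\vartheta_b}{(t^2+r^2)^2}\,da\,db,
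\]
where $\nn_a$ is the unit vector at $(\gamma(a),t)$ in the direction $i\gamma'(a)$. Lemma \ref{est} and \eqref{basic} give $\ex(\nn_a)\lesssim\omega^2+|\gamma'-\gamma_t'|^2$. Since $\gamma'\in H^{1/2}$, we have $\|\gamma'-\gamma_t'\|^2_{L^2}=o(t)$, so the first term tends to zero. It remains to prove that
\begin{equation}\label{parseval}
\iint\vartheta_a\vartheta_b\,da\,db=\pi^2+2\pi^2\GG(C),
\end{equation}
with absolute convergence.

This integral does not depend on the parametrization, so we use $\varphi(e^{ia})$. Let $\Lambda=\sum c_{jk}z^jw^k$, with $z=e^{ia}$ and $w=e^{ib}$. Then $\vartheta_a=\frac12+\operatorname{Re}(z\Lambda_z)$ and $\vartheta_b=\frac12+\operatorname{Re}(w\Lambda_w)$. So \eqref{parseval} is Parseval's identity, provided that
\[
\Lambda_z=\frac{\varphi'(z)}{\varphi(z)-\varphi(w)}-\frac1{z-w}
\]
is in the Hardy space $H^2$ of the bidisc. To check this we replace $\varphi(z)$ by $\varphi(\rho z)$, and bound the $L^2$ norm on the torus uniformly as $\rho\to1$.

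Let $h=\log\varphi'$, and let $h_I$ be its mean on an arc $I$. The Sobolev embedding $H^{1/4}\subset L^4$ gives
\[
o_I^2:=\Big(\frac1{|I|}\int_I|h-h_I|^4\Big)^{1/2}\lesssim|I|^{-1/2}\iint_{I\times I}\frac{|h(z)-h(w)|^2}{|z-w|^{3/2}} .
\]
By (W2), $o_I\to0$ with $|I|$. This is uniform in $\rho$, since the dilation acts on $h$ by convolution. If $I$ runs over the unions of two adjacent dyadic arcs of equal length, the same inequality gives $\sum o_I^2\lesssim\|h\|^2_{H^{1/2}}$. For short $I$, the John--Nirenberg inequality shows that the mean of $|e^{h-h_I}-1|^2$ on $I$ is $O(o_I^2)$. For $z,w\in I$ with $|z-w|\ge|I|/10$, it follows that
\[
\frac{\varphi(z)-\varphi(w)}{z-w}=e^{h_I}(1+O(o_I)).
\]
So these pairs contribute $O(o_I^2)$ to $\iint|\Lambda_z|^2$. They cover a neighbourhood of the diagonal, up to a null set. Elsewhere it suffices that $\varphi'$ is bounded in $L^2$, which follows from the same estimate.
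\end{proof}

\subsection{Parallel curves}
We recall the inequality of Fiala and Hartman (\cite{hartman}, see also \cite[Ch.~4]{sst}). Let $M$ be a smooth complete surface with compact boundary and intrinsic curvature $K-1$. Let $\Gamma$ be a union of boundary components, $N_r$ its $r$-neighbourhood, and $a(r)$ the area of $N_r$. As long as $N_r$ avoids the rest of the boundary, $a$ is locally Lipschitz, $a'(0+)=L(\Gamma)$, the set $N_r$ has piecewise smooth boundary for almost all $r$, and
\begin{equation}\label{fh}
a''\le2\pi\chi(N_r)+a-\int_{N_r}K-\int_\Gamma k_g
\end{equation}
in the sense of distributions.

Suppose that $M$ is a disjoint union of a compact annulus and finitely many discs, and that $\Gamma$ meets each component. Then $\chi(N_r)\le\chi(M)$. Put $b(r)=A(M\setminus N_r)$, and let $c$ be an upper bound for $\int_{M\setminus N_r}K+\int_{\partial M\setminus\Gamma}k_g$ on an interval $[0,r_0]$. By \eqref{fh} and \eqref{compact} we have $(b+b')'\ge b+b'-c$. Hence, almost everywhere on that interval,
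\begin{equation}\label{inner}
b(r)+b'(r)-c\ge e^r\big(A(M)-L(\Gamma)-c\big).
\end{equation}
Taking $\Gamma=\partial M$, $c=\int K^+$ and $r$ large, we recover the classical inequality for an annulus
\begin{equation}\label{iso}
A(M)\le L(\partial M)+\int_MK^+ .
\end{equation}

\subsection{Straightening the boundary}
We shall apply \eqref{iso} to approximations of $E$. The idea of bounding area through approximations with a better boundary goes back to Shefel's work on saddle surfaces \cite{shefel}. Here positive curvature is present, and we must prevent it from growing too much. In this subsection the implicit constants are absolute. Functions on $\HH^3$ are regarded as functions on $E$ through $f$, and $E_\sigma=E\cap\{t\ge\sigma\}$.

\begin{proposition}\label{straight}
Let $E$ be a smooth end, with $\int_EK^+$ smaller than a suitable absolute constant. Let $0<\sigma<\min_{\partial E}t$. For all sufficiently small $r$ there are a compact annulus $D$, with $E_\sigma\subset D\subset E$, and a smooth map $P\colon D\to\HH^3$ such that
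\begin{enumerate}
\item[i)] $P=f$ on $\partial E$, and $P$ parametrizes $\Gamma_r$ positively on the other boundary curve;
\item[ii)] $\operatorname{dist}(P,f)\lesssim\sqrt{\sigma/t}$ on $E_\sigma$;
\item[iii)] $\int_DdA_P\le L(\Gamma_r)+L(\partial E)+O(1)$.
\end{enumerate}
\end{proposition}

We use the projective model $\HH^3=\{(z,q):q>|z|^2\}\subset\RR^3$, where $q=|z|^2+t^2$. Geodesics are straight, and the similarities of the half-space act affinely. The affine Hessian is given by $D^2(t\phi)=t(\nabla^2\phi-\phi g)$. For $o\in\HH^3$ put
\[
h_o=\cosh\operatorname{dist}(o,\cdot),\qquad\psi_o=t\,h_o^{3/4}.
\]
Since $\nabla^2h_o=h_og$, we have
\begin{equation}\label{concave}
D^2\psi_o\le-\tfrac14\psi_o\,g,\qquad|\nabla\psi_o|\le2\psi_o .
\end{equation}
At $x\in E$, vectors and covectors of $\RR^3$ are measured with the metric at $f(x)$. Determinants on $T_xE$ refer to the induced metric.

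Choose a smooth function $\kappa>2\sqrt{K^+}$ on $E$ with $\int\kappa^2$ small. At each point there is a positive definite tensor $a$ with $|\tr(a\II)|<\kappa\sqrt{\det a}$. This condition is open and convex, so $a$ can be chosen smooth, and then normalized by $\det a=1$. The elliptic operator
\[
\DD\phi=\tr(a\nabla_E^2\phi)-2a(d\log t,d\phi)
\]
acts on $f\colon E\to\RR^3$ by
\[
\DD f=V:=\tr(a\II)\,\nu,\qquad|V|\le\kappa .
\]
The next lemma is an Alexandrov--Bakelman--Pucci estimate, with a normal variable as in \cite{brendle}.

\begin{lemma}\label{abp}
Let $M\ge1$, and let $M^2\int\kappa^2$ be smaller than a suitable absolute constant. For every $o\in\HH^3$ and every smooth compact domain $D\subset E$, there is a smooth function $\Psi_o$ on $D$ with
\[
\psi_o\le\Psi_o\le2\psi_o,\qquad\DD\Psi_o\le-M\kappa\psi_o .
\]
\end{lemma}
\begin{proof}
Write $\psi=\psi_o$. By \eqref{concave}, $\DD\psi\le2\kappa\psi$. Solve $\DD\Phi=-(M+2)\kappa\psi$ with $\Phi=0$ on $\partial D$. Then $\Phi\ge0$, and $\Psi_o=\psi+\Phi$ will do if $\Phi\le\psi$.

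Suppose that $\Phi/\psi$ has a maximum $m>1$, at $x_0$. Applying a similarity, and multiplying $\psi$ and $\Phi$ by a constant, we may assume that $p_0=f(x_0)=(0,1)$ and $\psi(p_0)=1$. Let $l$ range over a small ball of covectors about $d\psi(p_0)$, of absolute radius. By \eqref{concave}, the set where $\psi-l\ge(\psi-l)(p_0)$ lies in a small fixed neighbourhood of $p_0$, on which $1+l(p-p_0)>0$.

Let $x$ maximize $\Phi/m-l\circ f$ on $D$. Since $\Phi/m\le\psi$, with equality at $x_0$, the point $f(x)$ lies in that neighbourhood, and $\Phi(x)>0$. So $x$ is an interior point. There $l\circ df=d\Phi/m$, and the Hessian $N$ of $\Phi/m-l\circ f$ is negative semidefinite, with
\[
|\tr(aN)|=|\DD\Phi/m-l(V)|\lesssim M\kappa .
\]
Hence $0\le\det N\lesssim M^2\kappa^2$.

Now send $(x,\varsigma)\in D\times\RR$ to the covector $l$ with $l\circ df_x=d\Phi_x/m$ and $l(\nu_x)=\varsigma$. In the basis dual to an adapted orthonormal frame, the differential of this map is block triangular with determinant $\det N$. The points just found have $|\varsigma|\lesssim1$, and their images cover a fixed ball. The area formula gives $1\lesssim M^2\int\kappa^2$, a contradiction.
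\end{proof}

\begin{proof}[Proof of Proposition \ref{straight}]
The map $P$ will solve an elliptic system that confines $P-f$ to a field of polytopes, as in the method of invariant sets \cite{weinberger}. The faces of the polytopes are chosen at random.

\emph{Step 1: the polytopes.} Let $\mathcal O$ be a maximal $1$-separated subset of $f(E_\sigma)$. At each $o\in\mathcal O$ fix an orthonormal coframe. Choose covectors $l_{o,1},l_{o,2},l_{o,3}$ uniformly in the balls of radius $1/10$ about its elements, all choices being independent. For an index $\alpha=(o,j,\pm)$ put $l_\alpha=\pm l_{o,j}$. This is a constant covector on $\RR^3$, and
\[
|l_\alpha|\le c_0\,(t/t(o))^{3/2}h_o^{1/2}
\]
everywhere, with $c_0$ absolute. Indeed, for $o=(0,1)$ we have $|dz_j|=t$, $|dq|=2t\sqrt q$ and $q+1=2th_o$.

Let $\theta_0$ be a small absolute constant, to be fixed below, and let $M=2c_0/\theta_0$. Put
\[
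\varrho=\theta_0\sqrt{\sigma/t},\qquad k_o=\theta_0\sigma^{1/2}t(o)^{-3/2},\qquad m_o=\min_{E_\sigma}\psi_o>0 .
\]
The previous bound reads
\begin{equation}\label{norm}
|l_\alpha|\le c_0\,k_o\psi_o\,\varrho^{-1}h_o^{-1/4}.
\end{equation}
By Definition \ref{ends}, if $D$ is a suitable large annulus and $r$ is small, there are smooth boundary values $P_0$ as in i) that are arbitrarily close to $f|_{\partial D}$ in $\RR^3$. We fix them so that $l_\alpha(P_0-f)<k_om_o$ on $\partial D$, for all $\alpha$ and all possible choices of the covectors. With $\Psi_o$ from Lemma \ref{abp}, put
\[
T_\alpha=k_o(\Psi_o+m_o).
\]
Then $k_o\psi_o\le T_\alpha\le3k_o\psi_o$ on $E_\sigma$. By \eqref{norm} and the choice of $M$,
\begin{equation}\label{super}
\DD T_\alpha<0\ \text{ on }D,\qquad\DD T_\alpha<-|l_\alpha(V)|\ \text{ where }t\le2\sigma .
\end{equation}

Call $w\in\RR^3$ \emph{admissible} at $x$ if $l_\alpha(w)\le T_\alpha(x)$ for all $\alpha$. Let $w$ be admissible at $x\in E_\sigma$. Using a point $o$ within distance $1$ of $f(x)$, we get $|w|\lesssim\varrho\le\theta_0$. We fix $\theta_0$ so small that this implies
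\begin{equation}\label{close}
f(x)+w\in\HH^3,\qquad\operatorname{dist}(f(x)+w,f(x))\le\sqrt{\sigma/t}\le1 .
\end{equation}
If moreover $l_\alpha(w)=T_\alpha(x)$, then \eqref{norm} forces $h_o(f(x))\lesssim1$. So, with $R_0$ absolute,
\begin{equation}\label{active}
\operatorname{dist}(o,f(x))<R_0,\qquad|l_\alpha|\lesssim1,\qquad l_\alpha(w)\gtrsim\varrho\gtrsim|w|>0 .
\end{equation}
The set $I_x$ of indices with $\operatorname{dist}(o,f(x))<R_0$ has bounded cardinality.

\emph{Step 2: choice of the covectors.} There is a smooth immersion $Z\colon D\to\RR^N$, for some $N$, with $\DD Z=0$. Indeed, local solutions with any prescribed differential at a point exist. By the Lax--Malgrange theorem \cite{malgrange}, solutions on a small disc are limits of solutions on an open annulus containing $D$. Finitely many of these give $Z$.

Fix $\epsilon>0$, as small as Step 5 will require, and put
\[
g_\emptyset=\epsilon^2t^{-2}|dZ|^2,\qquad r_\alpha=d(l_\alpha\circ f+T_\alpha),\qquad g_I=g_\emptyset+\sum_{\alpha\in I}r_\alpha^2,
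\]
\[
B(x)=1+\sum_I\sum_{\alpha\in I}\frac{\det g_{I\setminus\alpha}}{(\det g_I)^{3/2}} .
\]
Here $I$ runs over the subsets of $I_x$ in which no two indices differ only in sign. The function $B$ is lower semicontinuous. For $\alpha\in I$, the covector $r_\alpha(x)$ is independent of $g_{I\setminus\alpha}$, and its distribution on $T_x^*E$ has density $O(1)$. For every positive definite form $G$ on $\RR^2$,
\[
\int_{\RR^2}\frac{\det G}{\det(G+\xi^2)^{3/2}}\,d\xi=\int_{\RR^2}\frac{d\xi}{(1+|\xi|^2)^{3/2}}=2\pi .
\]
Therefore $B(x)$ has expectation $O(1)$, whatever $\epsilon$ and $Z$ are. We fix the covectors so that
\begin{equation}\label{mean}
\int_D\kappa^2B\,dS\lesssim\int_D\kappa^2dS\lesssim1 .
\end{equation}

\emph{Step 3: the system.} Consider jets $J=(x,p,\Pi)$, where $x\in D$, $p\in\RR^3$, and $\Pi\colon T_xD\to\RR^3$ is linear. Call $J$ admissible if $w=p-f(x)$ is admissible at $x$. Define
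\[
I(J)=\{\alpha:\ l_\alpha(w)=T_\alpha(x),\ \ l_\alpha\circ\Pi=r_\alpha(x)\},
\]
\[
Q(J,H)=\frac{\min_{v\in T_xD}\big(|H-\Pi v|^2+g_\emptyset(v)\big)}{\det(\Pi^*g+g_\emptyset)^{1/2}},\qquad H\in\RR^3 .
\]
We claim that there is a smooth function $H(J)$, vanishing where $t(x)\le\sigma$, such that on admissible jets
\begin{equation}\label{cond}
\begin{gathered}
l_\alpha(H-V)>\DD T_\alpha\quad\text{for }\alpha\in I(J),\\
Q(J,H)<c_1\kappa^2B,\qquad|H|<c_2(1+|\Pi|).
\end{gathered}
\end{equation}
Here $c_1$ is absolute, while $c_2$ may depend on all the data.

These conditions are convex in $H$. A value that satisfies them at $J$ does so at all nearby admissible jets $J'$, because $I(J')\subset I(J)$ and $B$ is lower semicontinuous. Where $t<2\sigma$ the value $H=0$ works, by \eqref{super}. Using a partition of unity, it is thus enough to find a value at each admissible $J$ with $t\ge2\sigma$.

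If $I=I(J)$ is empty, take $H=0$. Otherwise $I$ is one of the sets in the definition of $B$, by \eqref{active}. Let $v$ realize
\[
\Delta^2=\min_v\Big(g_\emptyset(v)+\sum_{\alpha\in I}(l_\alpha(V)-r_\alpha(v))^2\Big).
\]
As a function of the vector $(l_\alpha(V))_{\alpha\in I}$, the number $\Delta$ is a norm. Its square on the $\alpha$-th basis vector is $\det g_{I\setminus\alpha}/\det g_I$. Hence
\[
\Delta^2\lesssim\kappa^2\sum_{\alpha\in I}\frac{\det g_{I\setminus\alpha}}{\det g_I}.
\]
Take $H=\Pi v+c\Delta\,w/|w|$, with $c$ a large absolute constant. By \eqref{active}, $l_\alpha(H)\ge r_\alpha(v)+\Delta\ge l_\alpha(V)$ for $\alpha\in I$, and this gives the first condition. Since $r_\alpha=l_\alpha\circ\Pi$ for $\alpha\in I$, we have $g_I\lesssim\Pi^*g+g_\emptyset$. So $Q\lesssim\Delta^2(\det g_I)^{-1/2}\lesssim\kappa^2B$, which is the second. The third follows from $g_\emptyset(v)\le\Delta^2\lesssim\kappa^2$.

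\emph{Step 4: existence.} For $0\le\varsigma\le1$ consider the problem
\[
\DD P=\varsigma H(x,P,dP)+(1-\varsigma)V,\qquad P|_{\partial D}=\varsigma P_0+(1-\varsigma)f .
\]
Its $\mathcal C^1$ solutions are smooth. Suppose that $P$ is a solution for which all the functions $\phi_\alpha=l_\alpha(P-f)-T_\alpha$ are non-positive. They are negative on $\partial D$. At an interior zero of $\phi_\alpha$ we would have $\alpha\in I(x,P,dP)$, and so $\DD\phi_\alpha>0$ by \eqref{super} and \eqref{cond}. This is impossible at a maximum. Hence all $\phi_\alpha$ are negative.

Such solutions are uniformly bounded. As $H$ grows linearly in $dP$, the $W^{2,3}$ estimate and interpolation \cite[Chs.~7, 9]{gt} give a uniform bound $\|P\|_{\mathcal C^1}<c_3$. So no solution lies on the boundary of the open set
\[
\{P\in\mathcal C^1(D,\RR^3):\ \phi_\alpha<0\text{ for all }\alpha,\ \|P\|_{\mathcal C^1}<c_3\}.
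\]
Inverting $\DD$ turns the problem into a fixed point equation for a compact homotopy. For $\varsigma=0$ this is the constant map $f$, and $f$ lies in the open set. The Leray--Schauder degree is $1$, so there is a solution $P$ in that set for $\varsigma=1$.

On $E_\sigma$, \eqref{close} gives ii). Outside $E_\sigma$ we have $\DD P=0$. There the concave function $q-|z|^2$, composed with $P$, attains its minimum on the boundary. Thus $P(D)$ lies in a compact subset of $\HH^3$ that depends neither on $\epsilon$ nor on the choice of the covectors.

\emph{Step 5: area.} For small $\epsilon$, the map $\hat P=(P,\epsilon Z)$ is an immersion into $\HH^{3+N}=\{(z,q,Z):q>|z|^2+|Z|^2\}$. Along $Z=0$ the metric of this space is $g+t^{-2}|dZ|^2$. We take $\epsilon$ so small that the metrics at $\hat P$ and at $(P,0)$ differ by a factor at most $2$, and that $\hat P(\partial D)$ has length at most $L(\Gamma_r)+L(\partial E)+1$. By the end of Step 4, this choice can be made before Step 2.

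Let $\hat\II$ be the second fundamental form of $\hat P$, let $\hat K-1$ be its intrinsic curvature, and let $\hat\jmath\,dS$ be its area element. Because geodesics are straight, $\tr(a\hat\II)$ is the normal component of $\DD\hat P=(H,0)$. Every symmetric $2\times2$ matrix $X$ satisfies $\det X\le\frac14(\tr aX)^2$. So the Gauss equation gives $\hat K\hat\jmath^{\,2}\le\frac14|\tr(a\hat\II)|^2$. Hence $\hat K\le0$ outside $E_\sigma$, while on $E_\sigma$, by \eqref{close} and \eqref{cond},
\[
\hat K^+\hat\jmath\lesssim Q\lesssim\kappa^2B .
\]
By \eqref{mean} and \eqref{iso}, the area of $\hat P$ satisfies the bound in iii). Finally, $P$ is the orthogonal projection of $\hat P$ to $\HH^3$, and this projection does not increase area.
\end{proof}

\begin{proof}[Proof of Proposition \ref{B}]
Removing a compact part of $E$, we may assume that $\int_EK^+$ is small. Apply Proposition \ref{straight} with $\sigma_k\to0$ and $r_k\to0$. The resulting maps $P_k$ converge to $f$ uniformly on compact sets. Since $L(\Gamma_r)\le L_0/r$, Stokes' theorem gives
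\[
\int_{D_k}(dA_{P_k}-P_k^*\Theta)\le\frac{L_0}{r_k}-\int_{\Gamma_{r_k}}\beta+\int_{\partial E}\beta+L(\partial E)+O(1).
\]
This is bounded, by Lemma \ref{defect}.

Almost every geodesic $\ell$ is transverse to $f$ and to all $P_k$, and misses $f(\partial E)$. For large $k$, a small disc about a point of $f^{-1}\ell$ contains a point of $P_k^{-1}\ell$ of the same sign, because the intersection number on that disc is preserved. The summands in \eqref{signed} are non-negative, so Fatou's lemma gives $\mu(E)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}
In the next two propositions $E$ is a smooth end with $\mu(E)<\infty$, so that $C$ is a Weil--Petersson curve. We assume that $E$ lies in a sufficiently small euclidean neighbourhood of $C$, and we put
\[
\mathcal A=\NN(E)-2\pi-4\pi\GG(C)\in\RR .
\]

\subsection{Stokes' theorem}
An \emph{exhaustion} will be a sequence of compactly supported, uniformly Lipschitz functions $\zeta\colon E\to[0,1]$, which on each compact set are eventually equal to $1$. We call it \emph{horizontal} if $\zeta=\zeta_0(t/r)$ with $r\to0$, where $\zeta_0$ is smooth, increases from $0$ to $1$, and has its derivative supported in $(1,2)$.

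\begin{proposition}\label{deficit}
Every exhaustion satisfies
\[
\limsup\int_E(\zeta-|\nabla\zeta|)\,dS\le\mathcal A .
\]
For a horizontal exhaustion these integrals converge to $\mathcal A$.
\end{proposition}
\begin{proof}
Let $\mathcal E=\ex(\nu)+\omega(s,t)^2$. By Lemma \ref{est} and \eqref{basic}, we have on $E$
\begin{equation}\label{calib}
\varepsilon^2\lesssim\mathcal E,\qquad|\eta|\le1+O(\mathcal E),\qquad d\eta=(1+O(\mathcal E))\,dS .
\end{equation}
The map $(s,t)$ is proper on $E$ and has degree one for small $t$. So $\int_{E_r}\omega^2d\eta$ stays bounded as $r\to0$, by \eqref{omega}. By \eqref{calib},
\[
\int_{E_r}\omega^2dS\lesssim1+\sup_E\omega^2\,\Big(\mu(E)+\int_{E_r}\omega^2dS\Big).
\]
As $\sup_E\omega$ is small, it follows that $\int_E\mathcal E\,dS<\infty$.

For every $1$-form $\xi$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_E\xi\wedge d\zeta=\int_E\zeta\,d\xi+\int_{\partial E}\xi .
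\end{equation}
Taking $\xi=\eta$, we see that $\int(\zeta\,dS-\eta\wedge d\zeta)$ has a finite limit $\mathcal A'$, which does not depend on the exhaustion. By \eqref{calib}, $\int\eta\wedge d\zeta\le\int|\nabla\zeta|+o(1)$. For a horizontal exhaustion the reverse inequality also holds up to $o(1)$, because $\eta\wedge d\zeta=t\,\partial_t\zeta\,d\eta$ and $|\nabla\zeta|\le t\,\partial_t\zeta$. This proves the proposition with $\mathcal A'$ in place of $\mathcal A$.

Taking $\xi=\beta$ in \eqref{stokes}, and using Proposition \ref{crofton}, we find that $\int(\zeta\,dS-\beta\wedge d\zeta)\to\NN(E)$. From now on let $\xi=\eta-\beta$, so that
\[
\NN(E)-\mathcal A'=\lim\int_E\xi\wedge d\zeta .
\]
We compute this limit for a horizontal exhaustion. By Lemma \ref{est} and \eqref{basic}, $|d\xi|\lesssim\varepsilon$ in $U$, and the restriction of $d\xi$ to $\Sigma$ is $O(\omega^2)$. Retract $U\cap\{r\le t\le2r\}$ onto $\Gamma_r$, first along the $y$-lines and then along the $t$-lines of $\Sigma$. The two paths have lengths $O(\varepsilon)$ and $O(1)$. The homotopy formula gives
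\begin{equation}\label{homotopy}
\xi=b(s)\,ds+dG+O(\varepsilon^2),
\end{equation}
where $b(s)ds$ is the restriction of $\xi$ to $\Gamma_r$, and $G$ is the integral of $\xi$ along the paths. The forms $\xi$ and $b\,ds$ and the function $G$ are bounded uniformly in $r$, and hence so is $dG$.

Multiply $G$ by a function of $y/t$ that equals $1$ for $|y|\le t$ and vanishes for $|y|\ge2t$. Since $\varepsilon\ge1$ outside $\{|y|<t\}$, formula \eqref{homotopy} then holds on all of $E\cap\{r\le t\le2r\}$. Now $\int dG\wedge d\zeta=0$, and \eqref{stokes} gives $\int b\,ds\wedge d\zeta=\int_{\Gamma_r}\xi$. The error term tends to zero because $\mathcal E$ is integrable. By Lemma \ref{defect},
\[
\NN(E)-\mathcal A'=\lim_{r\to0}\int_{\Gamma_r}(\eta-\beta)=2\pi+4\pi\GG(C).\qedhere
\]
\end{proof}

\subsection{Total curvature}
Let $k=\int_{\partial E}k_g$, the geodesic curvature being taken with respect to $E$.

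\begin{proposition}\label{end}
If one of $K^+$ and $K^-$ is integrable on $E$, then both are, and $\int_EK\,dS+k=\mathcal A$.
\end{proposition}
\begin{proof}
Suppose that $K^-$ is integrable. Apply \eqref{fh} to $M=E$ and $\Gamma=\partial E$. Since $\chi(N_r)\le0$,
\[
(a-a')'\ge-(a-a')+\int_{N_r}K+k .
\]
So $\liminf_{r\to\infty}\int_r^{r+1}(a-a')\ge\int_EK+k$. By the coarea formula, $\int_r^{r+1}(a-a')=\int(\zeta-|\nabla\zeta|)$ for the function $\zeta=\min(1,(r+1-\operatorname{dist}_E(\cdot,\partial E))^+)$. Proposition \ref{deficit} gives $\int_EK+k\le\mathcal A$. In particular $K^+$ is integrable.

Suppose now that $K^+$ is integrable. Apply the coarea formula to a horizontal exhaustion. It gives regular values $r_j\to0$ of $t$ such that the domains $M_j=E_{r_j}$, with $\Gamma^j=\partial M_j\setminus\partial E$, satisfy
\[
\liminf\big(A(M_j)-L(\Gamma^j)\big)\ge\mathcal A .
\]
This inequality persists if we add to $M_j$ the relatively compact components of its complement. Then $M_j$ is the union of an annulus and finitely many discs.

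Fix a compact set $E'\subset E$, and let $c=\int_{E'}K+\int_{E\setminus E'}K^++k$. For large $j$, inequality \eqref{inner} holds for $0\le r\le1$. We have $\int_0^1(b+b')=\int(\zeta-|\nabla\zeta|)$, where $\zeta=\min(1,\operatorname{dist}_E(\cdot,E\setminus M_j))$. Integrating \eqref{inner} and using Proposition \ref{deficit}, we get
\[
\mathcal A-c\ge(e-1)(\mathcal A-c).
\]
Since $e-1>1$, this means that $\mathcal A\le c$. Letting $E'$ grow, we obtain $\mathcal A\le\int_EK+k$. In particular $K^-$ is integrable.

Under either hypothesis, therefore, both inequalities hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide $S$ into a compact surface $S_0$ and ends $E_1,\dots,E_n$. Then $\NN(S)=A(S_0)+\sum\NN(E_i)$. If $\NN(S)<\infty$, Propositions \ref{crofton} and \ref{A} show that all $C_i$ are Weil--Petersson curves. This is the last assertion of the theorem.

To prove \eqref{eqmain} we may assume that one of its sides is finite. In both cases all $C_i$ are Weil--Petersson curves, and so they have zero area.

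We may also assume that $f$ is smooth. Indeed, approximate it by a smooth immersion in the fine $\mathcal C^2$ topology. This can be done without changing the boundary values, and with arbitrarily small changes in $L^1$ of the densities $K\,dS$ and $\ex(\nu)dS$. By Proposition \ref{crofton}, each finite term of \eqref{eqmain} changes arbitrarily little, and each infinite term stays infinite.

If the right side is finite, then $\mu(E_i)<\infty$ by Proposition \ref{crofton}. If the left side is finite, then $\mu(E_i)<\infty$ by Proposition \ref{B}. After enlarging $S_0$, Proposition \ref{end} applies to each end. Thus $K$ is integrable, and
\[
\int_{E_i}K\,dS=\NN(E_i)-2\pi-4\pi\GG(C_i)-k_i ,
\]
where $k_i$ is the total geodesic curvature of $\partial E_i$ with respect to $E_i$. On the other hand, \eqref{compact} gives
\[
\int_{S_0}K\,dS=2\pi\chi(S)+A(S_0)+\sum_ik_i .
\]
The sum of these equalities is \eqref{eqmain}.
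\end{proof}

\end{document}
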